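\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\epf}{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title{Bases in graphic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Goreinov--Tyrtyshnikov--Zamarashkin conjecture holds, with its sharp
constant, for the frames of all weighted graphs. Equivalently, every connected
graph $G$ with $m$ edges has a spanning tree $T$ with $L_T\le L_G\le mL_T$.
More generally, a tight $n$-dimensional graphic frame of $m$ vectors contains
$n-k+1$ vectors with lower Riesz bound $k/m$, which is best possible for every
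$k$. As a consequence, graphs have ultrasparsifiers of optimal order.
\end{abstract}


\section{Introduction}

R.~Vershynin \cite{V} proved that an $n$-dimensional tight frame always contains
more than $(1-\e)n$ vectors which are $h(\e)$-equivalent to an orthogonal basis.
He also showed that $h(\e)$ must tend to infinity as $\e\to0$, and that in
infinite dimensions a frame need not contain even a basis with brackets. It is
then natural to ask for the exact price of approaching a complete basis, and of
reaching one.

Consider a tight frame of $m$ vectors in $\R^n$. The restricted invertibility
theorem of D.~Spielman and N.~Srivastava \cite{S-S} selects about $(1-\e)n$ of
them with lower Riesz bound of order $\e^2n/m$. Together with \cite{B-S-S} this
gives $h(\e)=O(1/\e)$. For a complete basis, the choice of maximal volume gives
the lower Riesz bound $1/(n(m-n)+1)$; see \cite{G-T-Z}, and \cite{X} for
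refinements. In 1997 S.~Goreinov, E.~Tyrtyshnikov and N.~Zamarashkin
\cite{G-T-Z} conjectured that the true bound is $1/m$. In matrix language,
every real $m\times n$ matrix with orthonormal columns should have an
$n\times n$ submatrix whose inverse has norm at most $\sqrt m$. The case $n=2$
was settled only recently, by R.~Sengupta and M.~Pautov \cite{S-P}; see also
\cite{N1}, \cite{Su}. Yu.~Nesterenko \cite{N2} showed that frames coming from
suitably weighted series-parallel graphs attain the conjectured value.

We prove the conjecture for the frames of all weighted graphs, in every
dimension. It is the case $k=1$ of the following sharp statement: such a frame
contains $n-k+1$ vectors with lower Riesz bound $k/m$. So for these frames the
factor $\e^2$ above improves to $\e$, and $h(\e)$ has the exact order
$\e^{-1/2}$. This is the content of Section \ref{secfinite}. For arbitrary real
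frames the conjecture remains open.

Section \ref{sectrees} applies the result to the approximation of Laplacians.
Every connected graph with $m$ edges and $n+1$ vertices has a spanning tree with
$L_T\le L_G\le mL_T$. The best earlier estimate known to us is
$O(m\log n\log\log n)$. It comes from bounding the condition number by the total
stretch \cite{B-H} and using the trees of I.~Abraham and O.~Neiman \cite{A-N}.
That approach cannot remove the logarithm, since every spanning tree may have
total stretch of order at least $m\log n$ \cite{A-K-P-W}. We also show that every
graph is approximated within a factor $O(n/k)$ by a graph with $n+k$ edges, and
that this order is optimal. Such {\em ultrasparsifiers} were introduced by
D.~Spielman and S.-H.~Teng \cite{S-T}. Earlier bounds were
$(n/k)\log n\,(\log\log n)^{O(1)}$ in \cite{K-M-S-T} and $(n/k)^{1+o(1)}$ in
\cite{J-S}. Those papers produce reweighted subgraphs, whereas our $k$ additional
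edges need not be edges of $G$. Our results assert existence, and we make no
claim about running times.

Infinite graphs are treated in Section \ref{secinfinite}.

The proof uses no low-stretch trees, barrier functions or interlacing
polynomials. We minimize a periodic, piecewise quadratic energy over the flows
having a prescribed divergence modulo one, and keep the edges on which the energy
is concave. The second order condition at the minimum is exactly the required
Riesz inequality. An integrality argument shows that enough edges have been kept.

\medskip

We now fix the terminology. All spaces are real, and $\delta_i$ denotes a
coordinate vector. A system $(x_e)$ in a Hilbert space $H$ is a {\em frame} with
{\em constant} $(\beta/\alpha)^{1/2}$ if $\alpha>0$ and
$$
\alpha\|z\|^2\le\sum_e\langle z,x_e\rangle^2\le\beta\|z\|^2
\qquad\mbox{for $z\in H$.}
$$
It is {\em tight} if $\alpha=\beta=1$. Two systems are {\em $C$-equivalent} if
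one is mapped to the other by an isomorphism $J$ of their closed spans with
$\|J\|\|J^{-1}\|\le C$. If $S=\sum_e x_e\otimes x_e$, then $(S^{-1/2}x_e)$ is
tight. Thus a frame with constant $c$ is $c$-equivalent to a tight one. A system
has {\em lower Riesz bound} $s$ if $\|\sum a_ex_e\|^2\ge s\sum a_e^2$ for all
finitely supported $(a_e)$.

Graphs have no loops but may have parallel edges, and they are finite until
Section \ref{secinfinite}. Each edge $e$ of $G=(V,E)$ has a weight $c_e>0$ and
arbitrarily labelled ends $e^+,e^-$. For $y\in\R^E$ and $f\in\R^V$ put
$$
\partial y=\sum_{e\in E}y_e(\delta_{e^+}-\delta_{e^-}),
\qquad
L_G(f)=\sum_{e\in E}c_e\big(f(e^+)-f(e^-)\big)^2 .
$$
The quadratic form $L_G$ is the {\em Laplacian}. For $F\subset E$, we write $L_F$
for the same sum taken over $F$. Inequalities between forms are meant pointwise.

\begin{definition}
A frame $(x_e)_{e\in E}$ in $H$ is {\em graphic} if there are a connected
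weighted graph $G=(V,E)$ and an isomorphism $A$ of
$\{f\in\R^V:\sum_v f(v)=0\}$ onto $H$ such that
$$
x_e=\sqrt{c_e}\,A(\delta_{e^+}-\delta_{e^-}),\qquad e\in E .
$$
We then call $(x_e)$ a frame of $G$.
\end{definition}

Here $n=\dim H=|V|-1$, and we assume $n\ge1$. The class is stable under
isomorphisms of $H$, under rescaling the vectors by nonzero numbers, and under
passing to spanning subsystems. In particular every connected weighted graph has
a tight frame. For a tight frame of $G$, the map $z\mapsto f=A^*z$ identifies $H$
with $\R^V$ modulo constants, and
\begin{equation}\label{dictionary}
L_G(f)=\|z\|^2,\qquad L_F(f)=\sum_{e\in F}\langle z,x_e\rangle^2 .
\end{equation}

Lower Riesz bounds in a tight frame can be read off from its linear dependencies.

\begin{lemma}\label{criterion}
Let $(x_e)_{e\in E}$ be a finite tight frame, $F\subset E$, and $0<s_e<1$ for
$e\in F$. Suppose that
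\begin{equation}\label{dependence}
\sum_{e\in F}\frac{s_e}{1-s_e}\,d_e^2\le\sum_{e\notin F}d_e^2
\qquad\mbox{whenever}\quad\sum_{e\in E}d_ex_e=0 .
\end{equation}
Then $\|\sum_{e\in F}a_ex_e\|^2\ge\sum_{e\in F}s_ea_e^2$ for all scalars $(a_e)$.
\end{lemma}

\pf
The map $a\mapsto\sum_e a_ex_e$ is the adjoint of an isometry, so it preserves
norms on the orthogonal complement of its kernel. Let $a$ be supported on $F$ and
let $d$ be its orthogonal projection onto that kernel. By (\ref{dependence}),
$$
\Big\|\sum_{e\in F}a_ex_e\Big\|^2
=\sum_{e\in F}(a_e-d_e)^2+\sum_{e\notin F}d_e^2
\ge\sum_{e\in F}\Big((a_e-d_e)^2+\frac{s_e}{1-s_e}\,d_e^2\Big).
$$
Each term of the last sum equals $s_ea_e^2+((1-s_e)a_e-d_e)^2/(1-s_e)$.
\epf


\section{Finite dimensional graphic frames}\label{secfinite}

Our main result allows a separate lower bound to be prescribed for each vector.

\begin{theorem}\label{main}
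Let $(x_e)_{e\in E}$ be an $n$-dimensional tight frame of a connected weighted
graph $G=(V,E)$, and let $\rho\in V$. Let $0<s_e\le1$ for $e\in E$, and let $k$
be an integer with $\sum_e s_e\le k$. Then there is a set $F\subset E$ such that

{\rm (i)} for all scalars $(a_e)$,
$$
\Big\|\sum_{e\in F}a_ex_e\Big\|^2\ge\sum_{e\in F}s_ea_e^2\,;
$$

{\rm (ii)} $(V,F)$ is a forest with at most $k$ components, so that
$|F|\ge n-k+1$;

{\rm (iii)} if a component $X$ of $(V,F)$ does not contain $\rho$, then the sum
of $s_e$ over the edges of $G$ meeting $X$ is at least $1$.
\end{theorem}

Part (iii) will be used only for infinite graphs.

For $0<s<1$, let $\psi_s$ be the function on $\R$ with period $1$ given by
$$
\psi_s(t)=
\begin{cases}
\dfrac{t^2}{2}, & -\dfrac s2\le t\le\dfrac s2,\\[3mm]
\dfrac s8-\dfrac{s}{2(1-s)}\Big(t-\dfrac12\Big)^2, & \dfrac s2\le t\le1-\dfrac s2 .
\end{cases}
$$

\begin{lemma}\label{psi}
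For all $t,u\in\R$,
$$
\psi_s(t+u)+\psi_s(t-u)-2\psi_s(t)\le u^2 .
$$
If $\dist(t,\Z)>s/2$ and $u$ is small enough, the left side equals
$-\frac{s}{1-s}u^2$.
\end{lemma}

\pf
At $t=s/2$ both formulas give the value $s^2/8$ and the derivative $s/2$. Since
$\psi_s$ is even and periodic, it is continuously differentiable. Its second
derivative is $1$ where $\dist(t,\Z)<s/2$ and $-s/(1-s)$ where
$\dist(t,\Z)>s/2$. Both assertions follow.
\epf

\noindent{\bf Proof of Theorem \ref{main}.}\ \ There are four parts.

\medskip

{\bf I. The divergence.}\ \
Fix $0<\tau<1$ and put $p_e=(1-\tau)s_e$. Let
$\eta_v=\tau|V|^{-1}\sum_e s_e$ for $v\ne\rho$, and define $\eta_\rho$ by
$$
\sum_{v\in V}\eta_v+\sum_{e\in E}p_e=k .
$$
Since $\sum_e s_e\le k$, all the numbers $\eta_v$ are positive. Define
$b\in\R^V$ by
$$
b_v=\eta_v+\frac12\sum_{e\ni v}p_e .
$$
Then $\sum_v b_v=k$.

\medskip

{\bf II. The minimization.}\ \
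Consider
$$
Y=\{y\in\R^E:\ \partial y-b\in\Z^V\},
\qquad
\Phi(y)=\sum_{e\in E}\frac{\psi_{p_e}(y_e)}{c_e}.
$$
The coordinates of $b-k\delta_\rho$ sum to zero and $G$ is connected, so this
vector lies in the range of $\partial$. Hence $Y$ is not empty. The set $Y$ is
closed, and both $Y$ and $\Phi$ are invariant under translations by $\Z^E$.
Therefore $\Phi$ attains its minimum over $Y$ at some point $y$. Put
$$
F=\{e\in E:\ \dist(y_e,\Z)>p_e/2\}.
$$

\medskip

{\bf III. The Riesz inequality.}\ \
Suppose that $\sum_e d_ex_e=0$, and let $h_e=\sqrt{c_e}\,d_e$. Since $A$ is
injective, $\partial h=0$. So $y\pm uh\in Y$ for every $u\in\R$. For small
$u\ne0$, minimality and Lemma \ref{psi} give
$$
0\le\frac{\Phi(y+uh)+\Phi(y-uh)-2\Phi(y)}{u^2}
\le\sum_{e\notin F}d_e^2-\sum_{e\in F}\frac{p_e}{1-p_e}\,d_e^2 .
$$
By Lemma \ref{criterion},
\begin{equation}\label{riesz}
\Big\|\sum_{e\in F}a_ex_e\Big\|^2\ge(1-\tau)\sum_{e\in F}s_ea_e^2 .
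\end{equation}
In particular the vectors $(x_e)_{e\in F}$ are linearly independent, so $F$
contains no cycle.

\medskip

{\bf IV. Counting the components.}\ \
For $e\notin F$ choose $r_e$ with $y_e-r_e\in\Z$ and $|r_e|\le p_e/2$. Let $X$ be
the vertex set of a component of $(V,F)$, and put
$$
\iota_e(X)={\bf 1}_X(e^+)-{\bf 1}_X(e^-),
\qquad
\nu(X)=\sum_{v\in X}b_v-\sum_{e\notin F}\iota_e(X)\,r_e .
$$
Note that $\iota_e(X)=0$ for $e\in F$. Summing the condition $y\in Y$ over the
vertices of $X$, we get
$$
\sum_{v\in X}b_v\equiv\sum_{e\in E}\iota_e(X)\,y_e
\equiv\sum_{e\notin F}\iota_e(X)\,r_e\pmod 1 .
$$
Thus $\nu(X)$ is an integer. On the other hand, by the definition of $b$,
\begin{equation}\label{nu}
\nu(X)=\sum_{v\in X}\eta_v+\sum_{e:\ e^+,e^-\in X}p_e
+\sum_{e:\ \iota_e(X)\ne0}\Big(\frac{p_e}{2}-\iota_e(X)\,r_e\Big).
\end{equation}
Every term of the last sum lies in $[0,p_e]$, and the first sum is positive.
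Hence $\nu(X)\ge1$.

For each edge $e$ the numbers $\iota_e(X)$ sum to zero over all components $X$.
Therefore
$$
\sum_X\nu(X)=\sum_{v\in V}b_v=k,
$$
and there are at most $k$ components. This proves (ii). If $\rho\notin X$, then
(\ref{nu}) also gives
\begin{equation}\label{local}
1\le\tau\sum_{e\in E}s_e+\sum_{e\ {\rm meets}\ X}s_e .
\end{equation}

Finally, $E$ has finitely many subsets, so the same $F$ occurs for a sequence of
values of $\tau$ tending to zero. For this $F$, inequalities (\ref{riesz}) and
(\ref{local}) yield (i) and (iii).
\epf

Taking $s_e=k/m$, we obtain the statement announced in the introduction.

\begin{corollary}\label{gtz}
Let $1\le k\le n$. An $n$-dimensional tight graphic frame of $m$ vectors contains
$n-k+1$ vectors with lower Riesz bound $k/m$. In particular, if the rows of an
$m\times n$ matrix with orthonormal columns form a graphic frame, then some
$n\times n$ submatrix has an inverse of norm at most $\sqrt m$.
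\end{corollary}

To remove the dependence on $m$ we use the following case of the sparsification
theorem of \cite{B-S-S}.

\begin{theorem}{\rm (J.~Batson, D.~Spielman, N.~Srivastava).}\label{bss}
Let $(x_e)$ be a finite tight frame in an $n$-dimensional space. There are
numbers $t_e\ge0$, at most $4n$ of them nonzero, such that
$$
\|z\|^2\le\sum_e t_e\langle z,x_e\rangle^2\le9\|z\|^2\qquad\mbox{for all $z$.}
$$
\end{theorem}

By (\ref{dictionary}), it follows that a connected weighted graph $G$ on $n+1$
vertices has a reweighted subgraph $G'$ with at most $4n$ edges and
$L_G\le L_{G'}\le9L_G$.

\begin{corollary}\label{orthogonal}
Let $0<\e<1$. An $n$-dimensional graphic frame with constant $c$ contains more
than $(1-\e)n$ vectors which are $6c\,\e^{-1/2}$-equivalent to an orthogonal
system. It also contains a basis which is $6c\sqrt n$-equivalent to an orthogonal
basis.
\end{corollary}

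\pf
At the cost of the factor $c$ we may assume that the frame is tight. Take $t_e$
from Theorem \ref{bss}. The nonzero vectors $\sqrt{t_e}\,x_e$ are $3$-equivalent
to a tight graphic frame $(x'_e)$ of at most $4n$ vectors. Given $1\le k\le n$,
apply Theorem \ref{main} to $(x'_e)$ with $s_e=k/(4n)$. We get a set $F$ with
$|F|\ge n-k+1$ and
$$
\frac{k}{4n}\sum_{e\in F}a_e^2\le\Big\|\sum_{e\in F}a_ex'_e\Big\|^2
\le\sum_{e\in F}a_e^2 .
$$
So $(x_e)_{e\in F}$ is $6\sqrt{n/k}$-equivalent to the orthogonal system
$(t_e^{-1/2}\delta_e)_{e\in F}$. Take $k=\lceil\e n\rceil$ for the first
assertion and $k=1$ for the second.
\epf

\noindent{\bf Remark 1.}\ \
Corollary \ref{gtz} is sharp for every $n$ and $k$, and Corollary
\ref{orthogonal} has the right order. Let $m=n+1$. The cycle with $m$ edges of
equal weight has the tight frame
$$
x_e=\delta_e-\frac1m\sum_{i=1}^m\delta_i,\qquad e=1,\dots,m .
$$
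This is essentially the example of P.~Casazza and O.~Christensen \cite{C-C}
used in \cite{V}. The Gram matrix $\Gamma$ of any $j$ of these vectors has the
simple eigenvalue $1-j/m$, and its other eigenvalues equal $1$. If $j\ge n-k+1$,
then $1-j/m\le k/m$.

Suppose also that $j\ge2$ and that these $j$ vectors are $C$-equivalent to an
orthogonal system. Then $D\le\Gamma\le C^2D$ for some diagonal matrix $D$.
Averaging over permutations makes $D$ scalar, whence $C^2\ge m/k$.

\medskip

\noindent{\bf Remark 2.}\ \
The conjecture also holds for the complementary frames, which correspond to the
cycle spaces of weighted graphs. Let $P$ be an orthogonal projection in $\R^m$
such that $(P\delta_e)$ is a graphic frame in its range. Let $F$ be the basis
given by Corollary \ref{gtz}, and let $Q$ be the coordinate projection onto
$\R^F$. Then
$$
\|Q(I-P)\|^2=\|(I-P)Q\|^2\le1-1/m .
$$
So $\|(I-Q)z\|^2\ge\|z\|^2/m$ for $z\in\ker P$. Since $m-|F|=\dim\ker P$, the
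vectors $((I-P)\delta_e)_{e\notin F}$ form a basis of $\ker P$ with lower Riesz
bound $1/m$.


\section{Spanning trees and ultrasparsifiers}\label{sectrees}

Throughout this section $G$ is a connected weighted graph with $n+1$ vertices and
$m$ edges.

\begin{theorem}\label{tree}
$G$ has a spanning tree $T$ such that $L_T\le L_G\le mL_T$. It also has a
reweighted spanning tree $T'$ such that $L_{T'}\le L_G\le36n\,L_{T'}$.
\end{theorem}

\pf
Take a tight frame of $G$, and let $T$ be the set given by Corollary \ref{gtz}
with $k=1$. The operator $\sum_{e\in T}x_e\otimes x_e$ has the same eigenvalues
as the Gram matrix of the basis $(x_e)_{e\in T}$, and these are at least $1/m$.
Now the first assertion follows from (\ref{dictionary}). For the second, apply
the first to the subgraph $G'$ provided by Theorem \ref{bss}, and divide the
weights of the resulting tree by $9$.
\epf

The other values of $k$ in Corollary \ref{gtz} determine how much is gained by
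adding a few edges to a tree.

\begin{theorem}\label{ultra}
For every integer $0\le k\le n$ there is a weighted graph $U$ on the vertices of
$G$, with at most $n+k$ edges, such that
$$
L_U\le L_G\le\frac{Cn}{k+1}\,L_U .
$$
Here $C$ is an absolute constant.
\end{theorem}

The graph $U$ will be a spanning tree together with a sparse graph on a small set
of vertices. Constructions of this shape go back to \cite{S-T} and \cite{M}. The
new ingredient is the choice of the tree.

\begin{lemma}\label{disjoint}
If $L$ is the Laplacian of a weighted graph and $f_1,\dots,f_p$ have disjoint
supports, then $L(\sum_i f_i)\le2\sum_i L(f_i)$.
\end{lemma}

\pf
Each edge meets at most two of the supports, and $(a+b)^2\le2a^2+2b^2$.
\epf

\begin{lemma}\label{roots}
Let $1\le j\le n$ and $\lambda=m/j$. There are a spanning tree $T$ of $G$ and a
nonempty set $R\subset V$ with $|R|\le3j$ such that
$$
L_G(f)\le8\lambda L_T(f)\qquad\mbox{for every $f$ vanishing on $R$.}
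$$
\end{lemma}

\pf
Corollary \ref{gtz} gives a forest $F$ with $n-j+1$ edges whose vectors, in a
tight frame of $G$, have lower Riesz bound $1/\lambda$. Extend $F$ to a spanning
tree $T$. By (\ref{dictionary}), the inequality $L_G\le\lambda L_T$ holds on a
subspace of $\R^V$ of codimension $j-1$, namely the one corresponding to the span
of $(x_e)_{e\in F}$ together with the constants. Consequently,
\begin{equation}\label{index}
\mbox{if $L_G>\lambda L_T$ on $W\setminus\{0\}$ for a subspace $W$, then
$\dim W\le j-1$.}
\end{equation}

Call a set $X\subset V$ {\em heavy} if $L_G(f)>4\lambda L_T(f)$ for some $f$
supported in $X$. We claim that a family of pairwise disjoint heavy sets has at
most $3(j-1)$ members. Let $f_1,\dots,f_p$ be the corresponding functions,
normalized by $L_G(f_i)=1$. The quadratic form $a\mapsto L_G(\sum_i a_if_i)$ on
$\R^p$ has trace $p$, and by Lemma \ref{disjoint} its eigenvalues lie in $[0,2]$.
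Hence at least $p/3$ of them are at least $1/2$. For $a\ne0$ in the span of the
corresponding eigenvectors, Lemma \ref{disjoint} gives
$$
\lambda L_T\Big(\sum_i a_if_i\Big)\le2\lambda\sum_i a_i^2L_T(f_i)
<\frac12\sum_i a_i^2\le L_G\Big(\sum_i a_if_i\Big).
$$
By (\ref{index}), $p/3\le j-1$. This proves the claim.

Choose a root of $T$ and carry out the following procedure. For a vertex $v$ not
yet removed, let $X(v)$ consist of $v$ and its descendants not yet removed. If
some $X(v)$ is heavy, choose such a $v$ as far from the root as possible, put $v$
into $R$, and remove $X(v)$. Repeat while this is possible, and at the end put
the root into $R$. The removed sets are disjoint and heavy, so $|R|\le3j$.

Let $K$ be a component of the forest obtained from $T$ by deleting the vertices
of $R$. Then $K$ is not heavy. Indeed, $K$ is either removed as a whole at one
step, or none of its vertices is ever removed. In the first case, if $v$ is the
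vertex chosen at that step, then $K\subset X(v')$ for a child $v'$ of $v$, and
$X(v')$ is not heavy by the choice of $v$. In the second case $K$ lies in the set
remaining at the end, which is not heavy either.

If $f$ vanishes on $R$, then $f=\sum_K f{\bf 1}_K$. No edge of $T$ joins two
different sets $K$. By Lemma \ref{disjoint},
$$
L_G(f)\le2\sum_K L_G(f{\bf 1}_K)\le8\lambda\sum_K L_T(f{\bf 1}_K)
=8\lambda L_T(f).
$$
\epf

\noindent{\bf Proof of Theorem \ref{ultra}.}\ \
For $k<12$ use Theorem \ref{tree}. Otherwise let $j=\lfloor k/12\rfloor$. By
Theorem \ref{bss} we may assume that $m\le4n$, at the cost of a factor $9$. Take
$\lambda=m/j\ge1$, $T$ and $R$ from Lemma \ref{roots}, and define
$$
M(f)=\min\{L_G(g)+\lambda L_T(g):\ g=f\mbox{ on }R\}.
$$
This form is the Laplacian of a connected weighted graph on $R$. To see this,
eliminate the vertices outside $R$ one at a time, using the identity
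$$
\min_{t\in\R}\sum_i w_i(t-t_i)^2
=\sum_{i<l}\frac{w_iw_l}{\sum_q w_q}\,(t_i-t_l)^2\qquad(w_i>0).
$$

Given $f$, let $g$ attain the minimum defining $M(f)$. Since $f-g$ vanishes on
$R$,
\begin{align*}
L_G(f)&\le2L_G(g)+2L_G(f-g)\le2L_G(g)+16\lambda L_T(f-g)\\
&\le2L_G(g)+32\lambda L_T(g)+32\lambda L_T(f)
\le32\big(M(f)+\lambda L_T(f)\big).
\end{align*}
In the other direction, $M+\lambda L_T\le L_G+2\lambda L_T\le3\lambda L_G$.

By Theorem \ref{bss} there is a graph on $R$ with at most $12j\le k$ edges whose
Laplacian $M'$ satisfies $M\le M'\le9M$. (If $|R|=1$, then $M=M'=0$.) Let $U$ be
the graph with Laplacian $(M'+\lambda L_T)/(27\lambda)$. It has at most $n+k$
edges, and
$$
L_U\le L_G\le864\,\lambda\,L_U .
$$
It remains to note that $\lambda\le4n/j$.
\epf

\noindent{\bf Remark 3.}\ \
The order $n/(k+1)$ cannot be improved. Let $G$ be the complete graph on $N=n+1$
vertices with unit weights. Suppose that $U$ has at most $n+k$ edges and
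$L_U\le L_G\le\kappa L_U$. Testing on $\delta_v$ shows that the total weight of
the edges of $U$ at any vertex is at most $N$. The graph $U$ is connected. Take a
spanning tree of $U$, and a vertex $v$ whose deletion splits this tree into
components of size at most $N/2$. Some union $X$ of these components satisfies
$N/4\le|X|\le N/2$. An edge of $U$ leaving $X$ either meets $v$ or is one of the
at most $k$ edges outside the tree. Hence
$$
L_U({\bf 1}_X)\le(k+1)N,\qquad L_G({\bf 1}_X)=|X|(N-|X|)\ge\frac{3N^2}{16},
$$
and $\kappa\ge3N/(16(k+1))$.


\section{Frames of infinite graphs}\label{secinfinite}

An infinite dimensional frame always has an infinite subsequence equivalent to an
orthogonal basis \cite{V}, but that result says nothing about how large the
subsequence is. For graphs, the local conclusion (iii) of Theorem \ref{main}
supplies this information.

Let $G=(V,E)$ be an infinite, connected, locally finite weighted graph. Let $H$
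be the closure in $l_2(E)$ of the set of vectors
$$
\nabla f=\big(\sqrt{c_e}\,(f(e^+)-f(e^-))\big)_{e\in E},
$$
where $f$ has finite support. If $P$ is the orthogonal projection onto $H$, then
the vectors $x_e=P\delta_e$ form a tight frame in $H$.

\begin{theorem}\label{infinite}
For every $0<\e<1$ there is a forest $F\subset E$ such that $(x_e)_{e\in F}$ has
lower Riesz bound $\e$, and every component of $(V,F)$ meets at least $1/\e$
edges of $G$.
\end{theorem}

If the degrees of $G$ are at most $d$, every component thus has at least
$1/(d\e)$ vertices. So a finite component $X$ contains at least $(1-d\e)|X|$
selected edges.

\medskip

\pf
Let finite sets $V_i$ increase to $V$, and let $E_i$ be the set of edges meeting
$V_i$. Form a finite connected graph $G_i$ with edge set $E_i$ by identifying all
vertices outside $V_i$ to one vertex $\rho$. Let $P_i$ be the orthogonal
projection onto $\{\nabla f: f=0\mbox{ outside }V_i\}$. Then
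$(P_i\delta_e)_{e\in E_i}$ is a tight frame of $G_i$. Apply Theorem \ref{main} to
it with $s_e=\e$ and any integer $k\ge\e|E_i|$, obtaining a forest $F_i$. After
passing to a subsequence, the indicators of $F_i$ converge pointwise to the
indicator of a set $F\subset E$.

Let $a$ be finitely supported in $F$. For large $i$ it is supported in $F_i$, and
$$
\|Pa\|^2\ge\|P_ia\|^2\ge\e\|a\|^2 .
$$
So $(x_e)_{e\in F}$ has lower Riesz bound $\e$, and in particular $F$ has no
cycle. By local finiteness, a finite component of $(V,F)$ is, for large $i$, a
component of $F_i$ in $G_i$ which does not contain $\rho$. By Theorem
\ref{main}(iii) it meets at least $1/\e$ edges. An infinite component meets
infinitely many edges.
\epf


\end{document}
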